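\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Three-manifolds without contractible closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed $3$-manifold carries a Riemannian metric without
contractible closed geodesics if and only if it is aspherical. Thus the
theorem of Lyusternik and Fet has a converse in dimension three, whereas
this converse is known to fail in every higher dimension. The main case
is that of closed graph manifolds, many of which admit no metric of
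non-positive curvature. On each of them we construct a metric for which
all geodesics of the universal covering are injective and proper.
\end{abstract}

\maketitle

\section{Introduction}

Which closed manifolds $M$ carry a Riemannian metric without
contractible closed geodesics? By the minimax argument of Lyusternik and
Fet~\cite{LF}, a non-trivial homotopy group $\pi_k(M)$ with $k\ge2$ forces
such a geodesic for every metric. So $M$ has to be aspherical. For
surfaces this condition is sufficient, by uniformization. In dimension
$n\ge4$ it is not. Gromov observed that every metric has contractible
closed geodesics if the word problem in $\pi_1(M)$ is unsolvable,
cf.~Nabutovsky~\cite{Na}, and there are closed aspherical $n$-manifolds with
such a fundamental group, cf.~\cite[ch.~11]{Da}. Petrunin~\cite{Pe}
studies metrics without contractible closed geodesics on the $2$-torus.

In dimension three the standard examples are metrics of non-positive
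curvature. Leeb~\cite{Le} constructed them on all Haken manifolds with a
hyperbolic piece, and he found closed graph manifolds which carry none.
Further examples of the latter kind are due to Kapovich and
Leeb~\cite{KL1}; for the exact criterion see Buyalo and
Svetlov~\cite{BS}. The universal covering of a graph manifold is always
bi-Lipschitz to one of non-positive curvature~\cite{KL2}, but a
bi-Lipschitz change of metric can create closed geodesics. Metrics
without conjugate points also have no contractible closed geodesics.
Their fundamental groups were studied by Ivanov and Kapovitch~\cite{IK},
and recently a $3$-manifold was found which carries such a metric but
none of non-positive curvature~\cite{OAI}. To our knowledge the question
above has remained open for general graph manifolds.

We call a metric on $M$ \emph{escaping} if every unit speed geodesic
$c:\R\to\wt M$ of the universal covering is injective and proper. An
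escaping metric has no contractible closed geodesic, and not even a
contractible geodesic loop. Geodesics are always non-constant, and
manifolds are connected but need not be orientable.

In Section~\ref{sec:curves} we show that certain broken curves of small
geodesic curvature on a surface cannot return to their starting point. In
Section~\ref{sec:metric} we construct a metric on a graph manifold, and in
Section~\ref{sec:geod} we project its geodesics to such curves. This
proves

\begin{theorem}\label{thm:graph}
Every closed graph manifold carries an escaping Riemannian metric.
\end{theorem}

In Section~\ref{sec:three} we combine Theorem~\ref{thm:graph} with the
geometrization theorem:

\begin{theorem}\label{thm:main}
For a closed $3$-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(a)] $M$ is aspherical.
\item[(b)] $M$ carries an escaping Riemannian metric.
\item[(c)] $M$ carries a Riemannian metric without contractible closed
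geodesics.
\item[(d)] $M$ carries a Finsler metric without contractible closed
geodesics.
\end{itemize}
\end{theorem}

Two features of our metric come from earlier work. We flatten the cusps
of the Seifert pieces as in~\cite{Le}, and we make the fibres of adjacent
pieces orthogonal, as they are in the flip manifolds of~\cite{KL2}. On a
general graph manifold the second requirement forces the connections on
the pieces to have curvature. As usual for connection metrics, this
curvature acts on the projected geodesics as a magnetic field. Therefore a
geodesic may turn around in a piece and leave through the wall by which it
entered. We do not try to prevent this. If the fibres are short, only
geodesics nearly parallel to the fibre can turn around. Seen from the
adjacent piece, such a turn is a reflection at a grazing angle followed by
a forward shift, and this is harmless.

\section{Curves of small curvature on surfaces}\label{sec:curves}

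Let $\Sigma_0$ be the complement in the hyperbolic plane $\Hy^2$ of a
locally finite family of open horoballs with disjoint closures. To each
boundary horocycle, with arc length $s$, we attach a \emph{collar}
$[0,R]\times\R$ with the metric
\begin{equation}\label{eq:collar}
dr^2+\psi(r)^2\,ds^2 .
\end{equation}
Here $R>5$ and $\psi$ is smooth, positive, convex and non-increasing, with
$\psi(r)=e^{-r}$ for $r\le5$ and $\psi$ constant near $R$. The final value
$\psi(R)$ can be any number in $(0,e^{-5})$, and $R$ and $\psi$ may depend on
the horocycle.

The result is a complete simply connected surface $(\Sigma,h)$ of
non-positive curvature. Its boundary components are geodesics, which we
call \emph{boundary lines}. Attaching flat half-planes embeds $\Sigma$ as a
convex subset of a Hadamard surface. The \emph{core} of $\Sigma$ is the
union of $\Sigma_0$ and the parts $\{r\le4\}$ of the collars. The curvature
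is $-1$ within distance $1$ of the core. A curve joining two different
boundary lines has length at least $8$ inside the core, since it crosses
two collars.

Let $Z$ be a point or a boundary line of $\Sigma$ and let
$\rho=d(\cdot,Z)$. This function is convex. It is smooth on
$\Sigma\setminus Z$, and on all of $\Sigma$ if $Z$ is a boundary line. Its
Hessian is $k\,(h-d\rho^2)$, where $k\ge0$ is the curvature of the level
curves. We have
\begin{equation}\label{eq:k}
k\ge\tanh 1>\tfrac34\qquad\text{on the core.}
\end{equation}
Indeed, let $y\notin Z$ be a point of the core. If $\rho(y)\ge1$, then
$k'=1-k^2$ along the last unit of the shortest geodesic from $Z$ to $y$,
and the initial value is non-negative. If $\rho(y)<1$, then $Z$ is a point
and $k(y)=\coth\rho(y)$.

\begin{definition}
A smooth unit speed curve $x$ in $\Sigma$, defined on $[0,L]$ with $L>0$ or
on $[0,\infty)$, is \emph{admissible} if the following holds. Its geodesic
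curvature satisfies $|\kappa|\le1/10$ and vanishes outside the core, and
$x$ meets $\partial\Sigma$ at most in its end points, and there
transversally.
\end{definition}

We denote by $\theta\in[0,\pi]$ the angle between $x'$ and $\nabla\rho$, so
that $(\rho\circ x)'=\cos\theta$. If $Z$ is the point $x(0)$, then
$\theta$ extends continuously by $\theta(0)=0$.

\begin{lemma}\label{lem:angle}
Let $x$ be admissible with $\theta(0)<\pi/2$.
\begin{itemize}
\item[(a)] Along $x$ we have $\theta\le\max\{\theta(0),\pi/8\}$. In
particular $\rho\circ x$ is strictly increasing.
\item[(b)] If $x$ joins two different boundary lines, then
$\theta(L)\le\pi/8$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $\cos\theta=d\rho(x')$ gives
$(\cos\theta)'\ge k\sin^2\theta-|\kappa|\sin\theta$. Hence
\[
\theta'\le-k\sin\theta+|\kappa|\qquad\text{for }0<\theta<\pi .
\]
Suppose that $\pi/8\le\theta\le\pi/2$. Outside the core we get
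$\theta'\le0$. In the core, \eqref{eq:k} and $\sin(\pi/8)>0.38$ give
$\theta'<-1/6$. This proves (a). In case (b) the curve has length at least
$8$ in the core, and $8/6>\pi/2-\pi/8$. So $\theta$ reaches the interval
$[0,\pi/8]$ and stays there.
\end{proof}

\begin{lemma}\label{lem:noreturn}
The two end points of an admissible curve do not lie on the same boundary
line.
\end{lemma}

\begin{proof}
Suppose that $x(0)$ lies on a boundary line, and take this line as $Z$.
Transversality gives $\theta(0)<\pi/2$. Hence $\rho(x(L))>0$ by
Lemma~\ref{lem:angle}(a).
\end{proof}

\begin{definition}
An \emph{admissible chain} is a finite or infinite sequence
$x_0,x_1,\dots$ of admissible curves with the following property. For each
$j\ge1$ the end point $p_j$ of $x_{j-1}$ and the initial point $q_j$ of
$x_j$ lie on one boundary line $\ell_j$, which can be oriented so that
\begin{itemize}
\item[(i)] $q_j$ comes after $p_j$;
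\item[(ii)] the tangent vectors of $x_{j-1}$ at $p_j$ and of $x_j$ at $q_j$
make an angle less than $\pi/8$ with the positive direction of $\ell_j$.
\end{itemize}
\end{definition}

A single admissible curve counts as a chain. The \emph{length} of a chain
up to one of its points is the total length of the curves traversed so
far. The jumps from $p_j$ to $q_j$ are not counted.

\begin{proposition}\label{pro:chain}
Let $x_0,x_1,\dots$ be an admissible chain. Let $Z$ be the point $x_0(0)$,
or a boundary line containing $x_0(0)$. Then there is $\lambda>0$ such
that, at every point of the chain, $\rho$ is at least $\lambda$ times the
length of the chain up to that point.
\end{proposition}

\begin{proof}
For both choices of $Z$ the initial angle $\theta_0$ of $x_0$ is less than
$\pi/2$. By Lemma~\ref{lem:angle}(a) we have
$\theta\le\max\{\theta_0,\pi/8\}$ along $x_0$. If the chain has a second
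member, then $\theta\le\pi/8$ at $p_1$. For a point $Z$ this follows from
$\theta_0=0$. For a line $Z$ it follows from Lemma~\ref{lem:noreturn} and
Lemma~\ref{lem:angle}(b).

Assume inductively that $\rho(p_j)>0$ and that $\theta\le\pi/8$ at $p_j$.
Let $e$ be the positive unit tangent field of $\ell_j$. By (ii), the angle
between $\nabla\rho$ and $e$ at $p_j$ is less than $\pi/4$. The function
$\rho$ is convex along the geodesic $\ell_j$, so $d\rho(e)$ does not
decrease in the positive direction. By (i) it follows that
$\rho(q_j)>\rho(p_j)$, and that the angle between $\nabla\rho$ and $e$ at
$q_j$ is still less than $\pi/4$. Using (ii) again, we find that $x_j$
starts with $\theta<3\pi/8$.

By Lemma~\ref{lem:angle}(a) we have $\theta\le3\pi/8$ along $x_j$. If the
chain continues, then $x_j$ ends on a line different from $\ell_j$, by
Lemma~\ref{lem:noreturn}. So $\theta\le\pi/8$ at $p_{j+1}$, by
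Lemma~\ref{lem:angle}(b). This completes the induction, and we can take
$\lambda=\cos(\max\{\theta_0,3\pi/8\})$.
\end{proof}

\section{A metric on a graph manifold}\label{sec:metric}

By a \emph{closed graph manifold} we mean a closed aspherical $3$-manifold
$M$ whose geometric decomposition is non-trivial and has no hyperbolic
piece. We use the following standard description, cf.~\cite{Sc},
\cite{Bo}, \cite{Le}. There is a finite, non-empty family of disjoint
incompressible tori and Klein bottles, possibly one-sided, which cuts $M$
into compact Seifert pieces with hyperbolic base orbifolds. The fibres on
the two sides of each surface are not parallel.

Each piece is a quotient $\Gamma\backslash(\Sigma_0\times\R)$. Here
$\Sigma_0\subset\Hy^2$ is as in Section~\ref{sec:curves}, and
$\Gamma\subset\operatorname{Isom}(\Hy^2)\times\operatorname{Isom}(\R)$ acts
freely, properly and cocompactly. After scaling the factor $\R$, the
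elements of $\Gamma$ which act trivially on $\Sigma_0$ are the powers of
the \emph{fibre translation}
\[
\tau(x,z)=(x,z+1).
\]
The boundary components of the pieces are flat, and $M$ is recovered by a
fixed point free involution of their union. We may assume that this
involution is affine, because every diffeomorphism between closed flat
surfaces is isotopic to an affine one. For a one-sided surface, apply this
fact to the identity map of the corresponding boundary component, with its
given metric on one side and the pull-back of a flat metric of the surface
on the other.

The universal covering $\wt M$ is a union of \emph{blocks}
$\Sigma_0\times\R$ which meet along planes, called \emph{walls}. The graph
with one vertex for each block and one edge for each wall is a tree. A
wall $W$ of a block $X$ has affine coordinates $(s,z)$, where $s$ is the
arc length on a horocycle. The fibre translation $\tau'$ of the other
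block $X'$ at $W$ acts by
\[
\tau'(s,z)=(s+a,z+b),\qquad a\ne0 .
\]
We orient the horocycle so that $a>0$. Since $M$ is compact, only finitely
many values of $a$ and $|b|$ occur. Let $b_0$ be the maximum of $|b|$.

\begin{example}
(a) The mapping torus of a Dehn twist along an essential simple closed
curve on a closed orientable surface of genus at least two is a closed
graph manifold. It has no metric of non-positive curvature~\cite{KL1}.

(b) If $b=0$ for all walls, as for a flip manifold with its product
structures, then the metric constructed below has non-positive curvature.
\end{example}

Now we define the metric. It depends on a small number $\eps>0$, which will
be the length of the fibres. Assume that $\eps/a<e^{-5}$ for all walls. In
each block we enlarge $\Sigma_0$ to a surface $(\Sigma,h)$ by attaching
collars~\eqref{eq:collar} with
\[
\psi(R)=\eps/a ,
\]
choosing $R$ and $\psi$ to depend only on $\eps/a$. The group $\Gamma$ acts
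on $\Sigma\times\R$, preserving $r$. We glue the enlarged pieces by the same
affine maps in the coordinates $(s,z)$, which does not change the
diffeomorphism type of $M$. From now on blocks and walls refer to this
enlarged decomposition.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and
equals $1$ on $[1,\infty)$. Define a $1$-form $A$ on $\Sigma$ by
\[
A=-\chi(r)\,\frac ba\,ds\quad\text{on each collar},\qquad
A=0\quad\text{on }\Sigma_0 .
\]
On the block $\Sigma\times\R$ we put
\begin{equation}\label{eq:metric}
g=h+\eps^2\eta^2,\qquad \eta=dz+A .
\end{equation}
On a wall $W$ we introduce the coordinates
\begin{equation}\label{eq:coord}
\xi=\frac{\eps}{a}\,s,\qquad
\zeta=\eps\Bigl(z-\frac ba\,s\Bigr)=\eps z-b\,\xi .
\end{equation}
Thus $\xi$ is the arc length on the boundary line of $\Sigma$ below $W$.

\begin{lemma}\label{lem:metric}
The metrics~\eqref{eq:metric} define a smooth Riemannian metric on $M$.
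The walls are flat and totally geodesic. If $(\xi',\zeta')$ are the
coordinates~\eqref{eq:coord} of the other block at $W$, then
\begin{equation}\label{eq:flip}
\zeta'=\pm\xi+\mathrm{const},\qquad \xi'=\pm\zeta+\mathrm{const}.
\end{equation}
Moreover, $dA$ vanishes outside the core, and
\begin{equation}\label{eq:bounds}
\eps|A|\le b_0,\qquad |dA|\le C,
\end{equation}
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
On a wall, $dz-(b/a)\,ds$ is the unique constant $1$-form which has the
value $1$ on the translation vector of $\tau$ and vanishes on that of
$\tau'$. An element $\gamma\in\Gamma$ satisfies $\gamma^*dz=\pm dz$, and it
carries the fibre direction of each adjacent block to that of the image
block. Hence $\gamma^*A=\pm A$ with the same sign. So $g$ is
$\Gamma$-invariant and descends to each piece.

Near $W$ we have $g=dr^2+d\xi^2+d\zeta^2$, and
\[
\tau(\xi,\zeta)=(\xi,\zeta+\eps),\qquad
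\tau'(\xi,\zeta)=(\xi+\eps,\zeta).
\]
So the induced metric on $W$ is the constant metric for which the
translation vectors of $\tau$ and $\tau'$ are orthogonal and have length
$\eps$. This description is symmetric in the two blocks, which
gives~\eqref{eq:flip}. The metric is a product on both sides of $W$.
Therefore it is smooth and $W$ is totally geodesic.

On a collar we have $|A|\le|b|/(a\psi)\le|b|/\eps$. The form
$dA=-\chi'(r)(b/a)\,dr\wedge ds$ is supported in $\{r\le1\}$, where
$\psi=e^{-r}$ does not depend on $\eps$.
\end{proof}

Finally we fix the constants. First choose $\beta$ with
\begin{equation}\label{eq:beta}
0<\beta\le\pi/8,\qquad 2b_0\tan\beta<1 .
\end{equation}
Then choose $\eps$ so small that, in addition to $\eps/a<e^{-5}$,
\begin{equation}\label{eq:eps}
\eps\,C/\sin\beta\le 1/10 .
\end{equation}

\section{Geodesics on graph manifolds}\label{sec:geod}

Let $c:\R\to\wt M$ be a unit speed geodesic of the metric $g$. If $c$ is
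tangent to a wall, then it is a straight line in this wall, and hence
injective and proper. So we assume that $c$ is transversal to all walls.
The times at which it crosses walls form a discrete set. They divide $c$
into arcs, each contained in one block, which we call \emph{visits}. A
visit is \emph{returning} if it has two end points and both lie on the
same wall.

Write a visit as $c(t)=(x(t),z(t))\in\Sigma\times\R$. Since $\partial_z$ is
a Killing field, the \emph{slope}
\[
\sigma=\eps\,\eta(\dot c)\in[-1,1]
\]
is constant along the visit. Near a wall we have $\sigma=\dot\zeta$. The
projection $x$ has constant speed $w=\sqrt{1-\sigma^2}$. It solves the
Euler--Lagrange equation of the reduced Lagrangian
$\frac12|\dot x|^2+\eps\sigma A(\dot x)$, that is,
\begin{equation}\label{eq:lorentz}
h(\nabla_{\dot x}\dot x,\,\cdot\,)=\eps\sigma\,dA(\,\cdot\,,\dot x).
\end{equation}
We call the visit \emph{steep} if $|\sigma|>\cos\beta$, or equivalently if
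$w<\sin\beta$.

\begin{lemma}\label{lem:visits}
\begin{itemize}
\item[(a)] Two consecutive visits are not both steep.
\item[(b)] Along a steep visit $z$ is monotone, and
$\eps|\dot z|\ge\cos\beta-b_0\sin\beta>0$.
\item[(c)] If a visit is not steep, then its projection, parametrized by
arc length from any of its points onwards, is admissible.
\item[(d)] A returning visit is steep. The difference $\Delta\zeta$ between
the values of $\zeta$ at its end point and its initial point is non-zero
and has the sign of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:flip} the two slopes at the crossing are $\dot\zeta$ and
$\pm\dot\xi$. We have $\dot\xi^2+\dot\zeta^2\le1<2\cos^2\beta$.

(b) We may assume $\sigma>0$. Then~\eqref{eq:bounds} gives
\begin{equation}\label{eq:drift}
\eps\dot z=\sigma-\eps A(\dot x)\ge\cos\beta-b_0\sin\beta ,
\end{equation}
and this is positive by~\eqref{eq:beta}.

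(c) By~\eqref{eq:lorentz} the geodesic curvature of $x$ satisfies
$|\kappa|=\eps|\sigma|\,|dA|/w$. It vanishes outside the core, and it is at
most $1/10$ by~\eqref{eq:bounds} and~\eqref{eq:eps}. The curve $x$ is
transversal to $\partial\Sigma$ because $c$ is transversal to the walls.

(d) The first statement follows from (c) and Lemma~\ref{lem:noreturn}. Let
$T>0$ be the duration of the visit, and assume $\sigma>0$. A boundary line
minimizes the distance between any two of its points. Hence $|\Delta\xi|$
is at most the length of $x$, which is at most $T\sin\beta$.
From~\eqref{eq:coord}, \eqref{eq:drift} and~\eqref{eq:beta} we obtain
\[
\Delta\zeta=\eps\,\Delta z-b\,\Delta\xi
\ge T(\cos\beta-2b_0\sin\beta)>0 . \qedhere
\]
\end{proof}

The next lemma describes a returning visit as seen from the adjacent
block.

\begin{lemma}\label{lem:project}
Suppose that an arc of $c$ has the form $c_0,e_1,c_1,e_2,c_2,\dots$, where
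the $c_j$ lie in one block $X$ and each $e_j$ is a returning visit to a
block adjacent to $X$. The $c_j$ are visits, except that the first and the
last one may be parts of visits. Assume that at least one $e_j$ occurs.
Then no $c_j$ is steep, and the projections $x_j$ of the $c_j$ form an
admissible chain in the base $\Sigma$ of $X$.
\end{lemma}

\begin{proof}
Each $c_j$ is adjacent to a returning visit. By
Lemma~\ref{lem:visits}(d), (a) and (c), it is not steep and $x_j$ is
admissible.

The visit $e_j$ begins and ends on a wall of $X$, lying over a boundary
line $\ell_j$ of $\Sigma$. By~\eqref{eq:flip}, the arc length $\xi$ on
$\ell_j$ agrees up to sign and a constant with the coordinate $\zeta'$ of
the block containing $e_j$. Orient $\ell_j$ so that $\dot\xi>0$ at the
beginning of $e_j$. The slope of $e_j$ is constant and $e_j$ is steep.
Hence $\dot\xi>\cos\beta$ at both ends of $e_j$. The projections of
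$c_{j-1}$ and $c_j$ have speed at most $1$, so at these points they make an
angle less than $\beta\le\pi/8$ with $\ell_j$. This is condition (ii).
Condition (i) is Lemma~\ref{lem:visits}(d), applied to $e_j$.
\end{proof}

An \emph{excursion} is a compact arc of $c$ whose end points lie on one
wall $W$ and whose interior does not meet $W$.

\begin{proposition}\label{pro:excursion}
Every excursion consists of a single returning visit.
\end{proposition}

\begin{proof}
We use induction on the number of visits. The excursion begins and ends in
a block $X$ adjacent to $W$. The graph of blocks and walls is a tree. So
whenever the excursion leaves $X$ through another wall, it comes back
through that wall. Hence it has the form $c_0,e_1,c_1,\dots,e_m,c_m$, where
the $c_j$ are visits to $X$ and the $e_j$ are excursions with fewer visits.
By induction each $e_j$ is a returning visit.

Suppose that $m\ge1$. By Lemma~\ref{lem:project} the projections of the
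$c_j$ form an admissible chain. It begins and ends on the boundary line
below $W$. If we take this line as $Z$, we obtain a contradiction to
Proposition~\ref{pro:chain}. Hence $m=0$.
\end{proof}

We can now give the \textbf{Proof of Theorem~\ref{thm:graph}}.

\begin{proof}
(a) \emph{The geodesic $c$ is injective.} Suppose that $c(t_0)=c(t_1)$ with
$t_0<t_1$.

First let this point lie on a wall. Then $c|_{[t_0,t_1]}$ is a succession of
excursions from this wall. By Proposition~\ref{pro:excursion} and
Lemma~\ref{lem:visits}(d), each of them is a steep visit. By
Lemma~\ref{lem:visits}(a) there is only one. It has $\Delta\zeta\neq0$,
which is a contradiction.

Now let the point lie in the interior of a block $X$. Whenever
$c|_{[t_0,t_1]}$ leaves $X$, it comes back through the same wall. By
Proposition~\ref{pro:excursion} it has the form $c_0,e_1,\dots,e_m,c_m$ with
returning visits $e_j$. If $m=0$ and $c_0$ is steep, then $z$ is strictly
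monotone, which is impossible. In all other cases the projections of the
$c_j$ form an admissible chain, by Lemma~\ref{lem:visits}(c) or
Lemma~\ref{lem:project}. This chain ends at its initial point, contrary to
Proposition~\ref{pro:chain}.

\smallskip

(b) \emph{The geodesic $c$ is proper.} Otherwise, after reversing $c$ if
necessary, there are times $t_i\to\infty$ for which the points $c(t_i)$ lie
in a compact set. Such a set meets finitely many blocks. So we may assume
that all $c(t_i)$ lie in a compact subset of one block $X$, and that $c(0)$
lies in the interior of $X$. Whenever the ray $c|_{[0,\infty)}$ leaves $X$,
it comes back. By Proposition~\ref{pro:excursion} it has the form
$c_0,e_1,c_1,\dots$ with finitely or infinitely many returning visits
$e_j$.

If there is no $e_j$ and $c_0$ is steep, then $|z(t)|\to\infty$ by
Lemma~\ref{lem:visits}(b), a contradiction. In all other cases the
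projections of the $c_j$ form an admissible chain, and this chain has
infinite length. Indeed, either the last $c_j$ is defined on an unbounded
interval and its projection has speed at least $\sin\beta$, or infinitely
many of the projections join different boundary lines and so have length
at least $8$. By Proposition~\ref{pro:chain} the projections of the points
$c(t_i)$ tend to infinity in $\Sigma$. This is again a contradiction.
\end{proof}

\section{Contractible closed geodesics on $3$-manifolds}\label{sec:three}

We need the following consequence of the work of Thurston and Perelman,
cf.~\cite[ch.~1]{AFW} and~\cite{Bo}, together with Leeb's
theorem~\cite{Le} for the last assertion in (b). A closed non-orientable
aspherical $3$-manifold has positive first Betti number, so it is covered by
the results on Haken manifolds.

\begin{proposition}\label{pro:geometrization}
A closed aspherical $3$-manifold $M$ satisfies one of the following:
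\begin{itemize}
\item[(a)] $M$ has a geometric structure modelled on $\R^3$, $\Hy^3$,
$\Hy^2\times\R$, $\mathrm{Nil}$, $\wt{\mathrm{SL}}_2(\R)$ or
$\mathrm{Sol}$.
\item[(b)] The geometric decomposition of $M$ is non-trivial and has a
hyperbolic piece. In this case $M$ carries a Riemannian metric of
non-positive sectional curvature.
\item[(c)] $M$ is a closed graph manifold in the sense of
Section~\ref{sec:metric}.
\end{itemize}
\end{proposition}

Metrics of non-positive curvature are escaping by the Cartan--Hadamard
theorem. For the three remaining geometries the geodesics are well known,
cf.~\cite[\S4]{Sc} for the metrics. We include the short verification.

\begin{proposition}\label{pro:models}
All geodesics of $\mathrm{Nil}$, $\wt{\mathrm{SL}}_2(\R)$ and
$\mathrm{Sol}$ are injective and proper.
\end{proposition}

\begin{proof}
(a) The first two spaces are isometric to $S\times\R$ with the metric
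$h+(dz+A)^2$, where $(S,h)$ is the Euclidean or the hyperbolic plane and
$dA$ is its area form. Equation~\eqref{eq:lorentz} holds with $\eps=1$. So
a geodesic of slope $\sigma$ projects to a point or to a curve of constant
geodesic curvature. In the first case it is a fibre. In the second case
the projection is injective and proper, unless it is a circle.

Suppose that the projection is a circle, with period $T$ and bounding a
disc $D$. Then $\sigma\ne0$, and after reversing the geodesic we may assume
$\sigma>0$. By~\eqref{eq:lorentz} the circle is traversed clockwise with
respect to the orientation $dA$. So during each period $z$ increases by
\[
\sigma T-\oint A=\sigma T+\operatorname{area}(D)>0 .
\]
Hence the geodesic is injective and proper.

\smallskip

(b) The metric of $\mathrm{Sol}$ is $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. Along a
geodesic, $e^{2z}\dot x$ and $e^{-2z}\dot y$ are constant. If both vanish,
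the geodesic is a line in the $z$-direction. Otherwise we may assume that
the first one is non-zero. Then $x$ is strictly monotone, so the geodesic is
injective. On the $1$-neighbourhood of a compact set $K$ the function
$|\dot x|$ is bounded below by a positive constant. So $x$ changes by a
definite amount during the unit of time after each passage through $K$.
Since $x$ is monotone along the geodesic and bounded on $K$, the times
spent in $K$ form a bounded set.
\end{proof}

This leads to the \textbf{Proof of Theorem~\ref{thm:main}}.

\begin{proof}
Assume (a). In cases (a) and (b) of Proposition~\ref{pro:geometrization}
an escaping metric is provided by non-positive curvature or by
Proposition~\ref{pro:models}. In case (c) it is provided by
Theorem~\ref{thm:graph}. This proves (b).

A contractible closed geodesic lifts to a closed geodesic of $\wt M$, so
(b) implies (c). Clearly (c) implies (d).

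That (d) implies (a) is the argument of Lyusternik and Fet. Let
$\Lambda_0M$ be the space of contractible loops. The energy functional
satisfies the Palais--Smale condition, cf.~\cite{Kl}, and~\cite{Me} for
Finsler metrics. If it has no critical point of positive energy in
$\Lambda_0M$, then the inclusion $M\subset\Lambda_0M$ of the constant loops
is a weak homotopy equivalence. This inclusion is a section of the
evaluation fibration $\Lambda_0M\to M$. Hence the fibre, which is the space
of contractible based loops, is weakly contractible. Therefore
$\pi_k(M)=0$ for all $k\ge2$.
\end{proof}

\begin{remark}
Let $M$ be a closed aspherical $3$-manifold with a metric as in
Theorem~\ref{thm:main}(b).

(a) Every null-homotopic loop can be contracted through loops which are not
longer than the original one. To see this, parametrize it with constant
speed and follow the negative gradient flow of the energy.

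(b) The geodesic flow is the Reeb flow of a contact form for the canonical
contact structure on the unit cotangent bundle, and it has no contractible
periodic orbit. So this contact structure is hypertight.
\end{remark}

\begin{remark}
We do not claim that the metrics of Theorem~\ref{thm:graph} have no
conjugate points. We also do not claim that nearby metrics are escaping:
the proof uses the exact conservation of the slope during a visit, and a
perturbation destroys it.
\end{remark}

\end{document}
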